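\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}

\newcommand{\bbR}{\mathbb R}
\newcommand{\fQ}{\mathfrak Q}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\lc}{\lesssim}
\newcommand{\inn}[2]{\langle #1,#2\rangle}
\newcommand{\meas}{\operatorname{meas}}
\newcommand{\one}{\mathbf 1}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[The weak type bound for the Christ--Journ\'e commutator]
{A short proof of the weak type bound for the Christ--Journ\'e commutator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We deduce Seeger's weak type $(1,1)$ inequality for the first order
$d$-commutator, $d\ge2$, from an elementary packing estimate for
averages over segments. The constant obtained is slightly better.
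\end{abstract}

\maketitle

\section{Introduction}

Fix $d\ge2$ and $0<\eps\le1$. We consider a tempered distribution $K$ on
$\bbR^d$ which is a function away from the origin and for which
\begin{align}
|K(x)|&\le A|x|^{-d}, &&x\ne0,\label{size}\\
|K(x+h)-K(x)|&\le A|h|^\eps|x|^{-d-\eps}, &&|x|>2|h|,\label{reg}\\
\|\widehat K\|_\infty&\le A.\label{ft}
\end{align}
Given $a\in L^\infty(\bbR^d)$, put
\[
m_a(x,y)=\int_0^1a(sx+(1-s)y)\,ds,
\]
and
\[
T_rf(x)=\int_{|x-y|>r}K(x-y)\,m_a(x,y)f(y)\,dy.
\]
The principal value $T[a]=\lim_{r\to0}T_r$ is the first order
$d$-commutator of Christ and Journ\'e \cite{CJ}, who showed that it is
bounded on $L^p$ for $1<p<\infty$. We prove the following endpoint
estimate.

\begin{theorem}\label{main}
For $a\in L^\infty(\bbR^d)$, $f\in L^1(\bbR^d)$ and $\la>0$,
\[
\la\,\meas\{x:|T[a]f(x)|>\la\}\le C_d\,A\,\eps^{-1}\|a\|_\infty\|f\|_1,
\]
where $C_d$ depends only on the dimension.
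\end{theorem}

With $\eps^{-1}\log(2/\eps)$ in place of $\eps^{-1}$ this is the theorem of
Seeger \cite{Se14}. The case $d=2$, $\eps=1$ had been settled by Grafakos
and Honz\'ik \cite{GH}. Seeger decomposes the operator microlocally, as in
\cite{Se96}, and controls the resulting errors by Littlewood--Paley
decompositions and oscillatory integral estimates. Bhojak, Kundu and
Shrivastava \cite{BKS} extended this method to the maximal truncations.

The closest work to ours is a recent paper of Lai \cite{Lai}, which gives
a different proof and covers commutators of every order. Lai sorts the
Calder\'on--Zygmund cubes into sparse and dense ones and groups the dense
ones by a covering argument. In each group he smooths $a$ at a scale
depending on the cube. The smoothing error is estimated by a microlocal
decomposition, $L^1$ bounds for the kernels of certain multipliers, and
$L^q$ bounds for auxiliary weights.

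We need none of these steps, because of two observations. First, for each
vector $v$ a single formula gives a function $u_v$ with
$\inn v{\nabla u_v}$ close to $a$, on average in $v$. When $x-y$ is close
to $Rv$, the average $m_a(x,y)$ is therefore close to
$(u_v(x)-u_v(y))/R$. This is a difference quotient of the kind found in
Calder\'on's commutator, and its dependence on $y$ is controlled by the
fundamental theorem of calculus. The outcome is a Carleson packing
estimate for the oscillation of $m_a$. Second, such an estimate handles
all the bad cubes at once, by expanding a square.

Several ingredients come from earlier work. The source of the gain is, as
in \cite{Se96,Se14}, that a frequency is almost orthogonal to few
directions. Lai's Lemma~5.1 is already a local estimate for segment
averages, summed over disjoint cubes. Its proof also discards the initial
part of each segment, integrates along the rest, and uses a maximal
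function in a fixed direction. Estimating the bad function in $L^2$ goes
back to Fefferman \cite{F} and Christ \cite{Ch}, and versions of
\eqref{square} below occur in \cite[\S5]{Se14} and \cite[\S4]{Lai}.

\medskip\noindent{\it Notation.}
Constants implicit in $\lc$ depend only on $d$. A cube $Q$ has sides
parallel to the axes, center $y_Q$ and sidelength $\ell(Q)$, and $tQ$ is
its concentric dilate. We write $\fint$ for an average, $M$ for the
uncentered Hardy--Littlewood maximal operator over cubes, and
$\widehat f(\xi)=\int f(x)e^{-i\inn x\xi}dx$.

\medskip\noindent{\it This paper.}
In \S\ref{sec:dec} we derive the theorem from two propositions. The first
is the packing estimate, proved in \S\ref{sec:pack}. The second is the
$L^2$ bound. If this is quoted from \cite{CJ}, as it is in \cite{Se14} and
\cite{Lai}, the proof ends with \S\ref{sec:pack}. We prove it in
\S\ref{sec:L2} only in order to track its dependence on $\eps$.
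An extension and a question are in \S\ref{sec:open}.

\section{Decomposition and the two main estimates}\label{sec:dec}

By homogeneity we take $A=1$, and we take $a$ to be a Borel function with
$|a|\le1$ everywhere. Write $m=m_a$ and $T=T[a]$. For a cube $Q$ and
$n\ge1$ let
\[
\omega_n(Q)=\sup_{y,y'\in Q}\ \fint_{2^nQ}|m(x,y)-m(x,y')|\,dx .
\]
An individual $\omega_n(Q)$ need not be small, but most of them are.

\begin{proposition}\label{pack}
Let $n\ge1$ and $\gamma=1/(2d+4)$. Let $D$ be a cube, and let $\fQ$ be a
family of cubes with disjoint interiors such that $2^nQ\subset D$ for all
$Q\in\fQ$. Then
\[
\sum_{Q\in\fQ}|Q|\,\omega_n(Q)\lc2^{-\gamma n}|D|.
\]
\end{proposition}

\begin{proposition}\label{L2}
For all $r>0$ we have $\|T_r\|_{L^2\to L^2}\lc\eps^{-1}$.
\end{proposition}

By Proposition \ref{L2} it does not matter whether the limit defining
$Tf$, for Schwartz $f$, is taken almost everywhere, in measure or in the
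sense of distributions. In each case $T_r\to T$ in the weak operator
topology of $L^2$. (If the limit fails to exist, $T$ may be any weak limit
along a sequence $r\to0$.) Hence $\|T\|_{L^2\to L^2}\lc\eps^{-1}$, and for
compactly supported $f\in L^2$ and almost every $x$ outside its support,
\[
Tf(x)=\int K(x-y)m(x,y)f(y)\,dy.
\]
These are the only properties of $T$ that we use. It suffices to prove the
theorem for $f\in L^1\cap L^2$, since $T$ then extends to $L^1$ by
continuity.

\subsection*{Proof of Theorem \ref{main}, given the propositions}
Set $B=\|T\|_{L^2\to L^2}+\eps^{-1}$. The Calder\'on--Zygmund decomposition
\cite[Ch.~I, II]{St70} at height $\alpha=\la/B$ gives
$f=g+\sum_Qb_Q$, with convergence in $L^2$. Here
$\|g\|_2^2\lc\alpha\|f\|_1$, the cubes $Q$ have disjoint interiors, $b_Q$
is supported in $Q$, and
\[
\int b_Q=0,\qquad\|b_Q\|_1\lc\alpha|Q|,\qquad
\sum_Q|Q|\le\alpha^{-1}\|f\|_1 .
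\]
Let $E$ be the union of the cubes $4dQ$. For almost every $x\notin E$ the
cancellation of $b_Q$ gives
\begin{align*}
Tb_Q(x)={}&\int[K(x-y)-K(x-y_Q)]\,m(x,y)\,b_Q(y)\,dy\\
&+K(x-y_Q)\int[m(x,y)-m(x,y_Q)]\,b_Q(y)\,dy .
\end{align*}
By \eqref{reg} the first term has norm $\lc\eps^{-1}\|b_Q\|_1$ in
$L^1(\bbR^d\setminus E)$. By \eqref{size} the second is dominated by a
constant times $\sum_{n\ge1}h_{n,Q}(x)$, where
\[
h_{n,Q}(x)=\frac{\one_{2^nQ}(x)}{|2^nQ|}
\int|m(x,y)-m(x,y_Q)|\,|b_Q(y)|\,dy .
\]
Directly from the definitions,
\[
\|h_{n,Q}\|_\infty\le\frac{2\|b_Q\|_1}{|2^nQ|},\qquad
\|h_{n,Q}\|_1\le\omega_n(Q)\|b_Q\|_1\lc\alpha|Q|\,\omega_n(Q).
\]
If $\ell(Q')\le\ell(Q)$ and $2^nQ'$ meets $2^nQ$, then
$2^nQ'\subset3\cdot2^nQ$. We expand the square and apply
Proposition \ref{pack} with $D=3\cdot2^nQ$:
\begin{equation}\label{square}
\begin{aligned}
\Big\|\sum_Qh_{n,Q}\Big\|_2^2
&\le2\sum_Q\|h_{n,Q}\|_\infty
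\sum_{Q':\,2^nQ'\subset3\cdot2^nQ}\|h_{n,Q'}\|_1\\
&\lc2^{-\gamma n}\alpha\sum_Q\|b_Q\|_1\lc2^{-\gamma n}\alpha\|f\|_1 .
\end{aligned}
\end{equation}
Summing the norms in $n$ gives
$\|\sum_n\sum_Qh_{n,Q}\|_2^2\lc\alpha\|f\|_1$.

We now add the measure of $E$ to the bounds that Chebyshev's inequality
gives for $Tg$ and for the two parts of $\sum_Q|Tb_Q|$:
\[
\meas\{|Tf|>\la\}\lc
\Big(\frac1\alpha+\frac{B^2\alpha}{\la^2}+\frac1{\eps\la}
+\frac\alpha{\la^2}\Big)\|f\|_1\lc\frac B\la\,\|f\|_1 .
\]
Since $B\lc\eps^{-1}$, the theorem follows.\qed

\section{Proof of Proposition \ref{pack}}\label{sec:pack}

All the segments involved lie in $D$, so we may replace $a$ by $a\one_D$.
If $a_i\to a$ boundedly and almost everywhere, then
$m_{a_i}(\cdot,y)\to m_a(\cdot,y)$ in $L^1_{\rm loc}$ for each $y$. By
mollification and Fatou's lemma we may therefore assume that
\[
a\in C_0^\infty(\bbR^d),\qquad|a|\le1,\qquad\|a\|_2^2\le|D|.
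\]
Put $\delta=2^{-n}$ and $V=[-1,1]^d$.

\subsection*{An approximate primitive}
For $v\in V$ define $u_v$ and $e_v$ by
\[
\widehat{u_v}(\xi)=\frac{\widehat a(\xi)}{i\inn v\xi+\delta|\xi|},\qquad
e_v=|a-\inn v{\nabla u_v}|+\delta|\nabla u_v| .
\]
Since $d\ge2$, the function $\widehat{u_v}$ is integrable. It also decays
rapidly, so $u_v$ is smooth. Both $a-\inn v{\nabla u_v}$ and
$\delta\nabla u_v$ are obtained from $a$ by multipliers of modulus
$\delta(\inn v\theta^2+\delta^2)^{-1/2}$, where $\theta=\xi/|\xi|$. Now
\[
\int_V\frac{\delta^2}{\inn v\theta^2+\delta^2}\,dv
\lc\int_\bbR\frac{\delta^2}{t^2+\delta^2}\,dt=\pi\delta ,
\]
so Plancherel's theorem gives $\int_V\|e_v\|_2^2\,dv\lc\delta|D|$.

Let $M_vg(z)=\sup_{R>0}\int_0^1|g(z+sRv)|\,ds$. By the one-dimensional
maximal theorem, applied on lines parallel to $v$, the operators $M_v$ are
uniformly bounded on $L^2$. Hence
\begin{equation}\label{F}
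F=\int_VM_v(Me_v)\,dv\quad\text{satisfies}\quad\|F\|_2^2\lc\delta|D|.
\end{equation}

\subsection*{A pointwise bound}
We claim that, for every cube $Q$ and $0<\eta\le1$,
\begin{equation}\label{point}
\omega_n(Q)\lc\eta+\eta^{-d-1}F(z),\qquad z\in Q.
\end{equation}
Fix $y,y',z\in Q$ and $v\in V$, and let $R=2^n\ell(Q)$. If $x\in Q+Rv$,
then $|R^{-1}(x-y)-v|\lc\delta$, and so
\[
|a-R^{-1}\inn{x-y}{\nabla u_v}|\lc e_v\quad\text{on }\bbR^d.
\]
Let $0<\sigma\le1$. We integrate this inequality at the points
$sx+(1-s)y$, $\sigma\le s\le1$, and use $|a|\le1$ for $s<\sigma$:
\begin{equation}\label{quot}
\Big|m(x,y)-\frac{u_v(x)-u_v(\sigma x+(1-\sigma)y)}R\Big|
\lc\sigma+\int_\sigma^1e_v(sx+(1-s)y)\,ds .
\end{equation}
The same holds with $y'$ in place of $y$. The term $u_v(x)$ is common to
the two quotients. As $|y-y'|\lc\delta R$, they differ by at most a
constant times
\begin{equation}\label{diff}
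\int_0^1e_v(\sigma x+(1-\sigma)y_t)\,dt,\qquad y_t=y+t(y'-y)\in Q.
\end{equation}

Next we average in $x$. For $w\in Q$ and $0<s\le1$, the map
$x\mapsto sx+(1-s)w$ has Jacobian $s^d$. It sends $Q+Rv$ into the cube
$Q+sRv$, which contains $z+sRv$. Therefore
\[
\fint_{Q+Rv}e_v(sx+(1-s)w)\,dx\le s^{-d}Me_v(z+sRv).
\]
Using this in \eqref{quot} and \eqref{diff} we get
\begin{multline*}
\fint_{Q+Rv}|m(x,y)-m(x,y')|\,dx\\
\lc\sigma+\sigma^{-d}\int_0^1Me_v(z+sRv)\,ds+\sigma^{-d}Me_v(z+\sigma Rv).
\end{multline*}
The left side does not depend on $\sigma$. Averaging over
$\eta/2\le\sigma\le\eta$ shows that it is
$\lc\eta+\eta^{-d-1}M_v(Me_v)(z)$.

Finally we integrate in $v$. For $x\in2^nQ$, the set of $v$ with
$x\in Q+Rv$ is the cube $R^{-1}(x-Q)$, which lies in $V$ and has measure
$|Q|/|2^nQ|$. Thus, for every $G\ge0$,
\[
\fint_{2^nQ}G(x)\,dx\le\int_V\fint_{Q+Rv}G(x)\,dx\,dv ,
\]
and \eqref{point} follows.

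\subsection*{Conclusion}
Integrate \eqref{point} over $z\in Q$ and sum over the disjoint cubes
$Q\subset D$. By the Cauchy--Schwarz inequality and \eqref{F},
\[
\sum_{Q\in\fQ}|Q|\,\omega_n(Q)\lc\eta|D|+\eta^{-d-1}\int_DF
\lc(\eta+\eta^{-d-1}\delta^{1/2})|D| .
\]
The choice $\eta=\delta^\gamma$ makes the two terms equal.\qed

\section{Proof of Proposition \ref{L2}}\label{sec:L2}

This is a paraproduct argument of the usual kind, with the constants
recorded. Compare \cite{CJ} and \cite{SSS}, where much more general forms
are treated.

Choose a radial $\varphi\in C_0^\infty$ with $\varphi(x)=1$ for $|x|\le1$
and $\varphi(x)=0$ for $|x|\ge2$. The kernels
$K(x)(\varphi(x/R)-\varphi(x/r))$, $R>r$, satisfy
\eqref{size}--\eqref{ft} with $A\lc1$. Their limit as $R\to\infty$ differs
from $K\one_{\{|x|>r\}}$ by a function of $L^1$ norm $O(1)$. We may
therefore assume that $K$ is bounded and compactly supported, and prove
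$|\La(K,a;f,g)|\lc\eps^{-1}\|f\|_2\|g\|_2$ for $f,g\in C_0^\infty$, where
\[
\La(L,a;f,g)=\iint L(x-y)\,m_a(x,y)f(y)g(x)\,dy\,dx .
\]
We may also assume that $a$ has compact support. Note that
$|\La|\le\|L\|_1\|a\|_\infty\|f\|_2\|g\|_2$. When all four entries are
Schwartz functions,
\begin{equation}\label{symbol}
\La=(2\pi)^{-2d}\int_0^1\!\!\iint\widehat L(\xi+s\zeta)\,\widehat a(\zeta)
\widehat f(\xi)\,\widehat g(-\xi-\zeta)\,d\xi\,d\zeta\,ds .
\end{equation}

Let $P_k$ be the operator with multiplier $\varphi(2^k\xi)$. Put
$\Delta_k=P_k-P_{k+1}$ and $\widetilde\Delta_k=P_{k-4}-P_{k+3}$. The
multiplier of $\Delta_k$ is supported where $2^{-k-1}\le|\xi|\le2^{-k+1}$,
and that of $\widetilde\Delta_k$ equals $1$ where
$2^{-k-2}\le|\xi|\le2^{-k+4}$.

\begin{lemma}\label{kernel}
$|P_kK(x)|\lc(2^k+|x|)^{-d}$ and $\|\Delta_kK\|_1\lc\eps^{-1}$.
\end{lemma}

\begin{proof}
By scaling we take $k=0$. All derivatives of $\widehat{\varphi K}$ are
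bounded, by \eqref{ft}. Hence $P_0(\varphi K)$ and $\Delta_0(\varphi K)$
are $O((1+|x|)^{-d-1})$. The remainder $K'=(1-\varphi)K$ satisfies
\[
|K'(x)|\lc(1+|x|)^{-d},\qquad
\|K'(\cdot-h)-K'\|_1\lc\eps^{-1}+\log(2+|h|).
\]
For the second bound use \eqref{reg} when $|x|>2|h|+4$, and the first bound
otherwise. The kernels of $P_0$ and $\Delta_0$ are Schwartz functions, the
latter with integral zero, and the lemma follows.
\end{proof}

\begin{lemma}\label{sq}
Let $f_k=P_{k-4}f$ for all $k$, or $f_k=P_{k+3}f$ for all $k$. For $j\ge0$,
\[
\sum_k\int\Big(\fint_{B(x,2^{k+j})}|m_{\Delta_ka}(x,y)f_k(y)|\,dy\Big)^2dx
\lc2^{-j/2}\|f\|_2^2 .
\]
\end{lemma}

\begin{proof}
The integrand is at most $\beta_k(x)H_k(x)$, where
\[
\beta_k(x)=\fint_{B(x,2^{k+j})}|m_{\Delta_ka}(x,y)|^2dy,\qquad
H_k(x)=\fint_{B(x,2^{k+j})}|f_k|^2 .
\]
Carleson's inequality \cite[Ch.~II, \S2]{St93} states that if
\begin{equation}\label{carl}
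\sum_{k:\,2^{k+j}\le\rho}\int_{B(x_0,\rho)}\beta_k\le C_0\rho^d
\qquad\text{for all }x_0,\rho,
\end{equation}
then $\sum_k\int\beta_kH_k\lc C_0\|H^*\|_1$, where
$H^*(z)=\sup\{H_k(x):|x-z|<2^{k+j}\}$. We show that $C_0\lc2^{-j}$ and
$\|H^*\|_1\lc2^{j/2}\|f\|_2^2$.

For $|\xi|\ge2^{-k-1}$ we have
\[
\fint_{|h|<2^{k+j}}\Big|\int_0^1e^{is\inn h\xi}ds\Big|^2dh
\lc\fint_{|h|<2^{k+j}}\frac{dh}{1+\inn h\xi^2}\lc2^{-j}.
\]
By Plancherel's theorem, $\int\beta_k\lc2^{-j}\|\Delta_ka\|_2^2$. Split
$a=a'+a''$ with $a'=a\one_{B(x_0,3\rho)}$. The contribution of $a'$ to
\eqref{carl} is then $\lc2^{-j}\|a'\|_2^2\lc2^{-j}\rho^d$. The segments
occurring in \eqref{carl} lie in $B(x_0,2\rho)$, where
$|\Delta_ka''|\lc2^k/\rho$. So $a''$ contributes $\lc2^{-2j}\rho^d$, and
$C_0\lc2^{-j}$.

Define $p\in(1,2)$ by $d(2-p)/p=1/2$, and let
$w_k(x)=2^{-kd}(1+2^{-k}|x|)^{-d-1}$. H\"older's inequality gives
$|f_k|^p\lc w_k*|f|^p$. Suppose $|x-z|<2^{k+j}$ and $u\in\bbR^d$. As a
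function of $y\in B(x,2^{k+j})$, the quantity $w_k(y-u)$ has mean
$\lc w_{k+j}(z-u)$ and supremum $\lc2^{jd}w_{k+j}(z-u)$. On this ball
$|f_k|^p$ thus has mean $\lc M(|f|^p)(z)$ and supremum
$\lc2^{jd}M(|f|^p)(z)$. Writing $|f_k|^2=|f_k|^p|f_k|^{2-p}$ we obtain
\[
H^*\lc2^{j/2}\big(M(|f|^p)\big)^{2/p},
\]
and the maximal theorem in $L^{2/p}$ finishes the proof.
\end{proof}

\begin{proof}[End of the proof of Proposition \ref{L2}]
The numbers $\La(P_kK,P_{k+3}a;f,g)$ tend to $\La(K,a;f,g)$ as
$k\to-\infty$. By Lemma \ref{kernel} they tend to $0$ as $k\to\infty$.
Telescoping gives $|\La(K,a;f,g)|\le\sum_k(|I_k|+|II_k|)$, where
\[
I_k=\La(\Delta_kK,P_{k+3}a;f,g),\qquad
II_k=\La(P_{k-2}K,\Delta_ka;f,g).
\]

In the formula \eqref{symbol} for $I_k$, both $|\xi|$ and $|\xi+\zeta|$
lie between $2^{-k-2}$ and $2^{-k+2}$. We may thus replace $f,g$ by
$\widetilde\Delta_kf,\widetilde\Delta_kg$, and Lemma \ref{kernel} yields
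\[
\sum_k|I_k|\lc\eps^{-1}\sum_k\|\widetilde\Delta_kf\|_2
\|\widetilde\Delta_kg\|_2\lc\eps^{-1}\|f\|_2\|g\|_2 .
\]

In the formula for $II_k$, both $|\xi|$ and $|\xi+\zeta|$ are at most
$2^{-k+4}$, and one of them is at least $2^{-k-2}$. Hence the pair $(f,g)$
may be replaced by $(P_{k-4}f,P_{k-4}g)$, while the pair
$(P_{k+3}f,P_{k+3}g)$ gives zero. Subtracting, we find
\[
II_k=\La(P_{k-2}K,\Delta_ka;P_{k-4}f,\widetilde\Delta_kg)
+\La(P_{k-2}K,\Delta_ka;\widetilde\Delta_kf,P_{k+3}g).
\]
By Lemma \ref{kernel},
$|P_{k-2}K|\lc\sum_{j\ge0}2^{-(k+j)d}\one_{B(0,2^{k+j})}$. Apply the
Cauchy--Schwarz inequality and Lemma \ref{sq} to both terms, using
$m_{\Delta_ka}(x,y)=m_{\Delta_ka}(y,x)$ for the second. This gives
\[
\sum_k|II_k|\lc\sum_{j\ge0}2^{-j/4}\|f\|_2\|g\|_2\lc\|f\|_2\|g\|_2 .
\qedhere
\]
\end{proof}

\section{An extension and an open problem}\label{sec:open}

\subsection{{\it Higher order and nonlinear operators}}
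The argument in \S\ref{sec:dec} uses nothing about $m$ except $|m|\le1$ and
Proposition \ref{pack}. Suppose that $|a_i|\le1$ and
$m=\Phi(m_{a_1},\dots,m_{a_N})$, where $|\Phi|\le1$ and
$|\Phi(t)-\Phi(t')|\le\sum_i|t_i-t_i'|$ on the range of
$(m_{a_1},\dots,m_{a_N})$. Then Proposition \ref{pack} holds for $m$ with
an extra factor $N$. So every $L^2$ bounded operator $T$ with kernel
$K(x-y)m(x,y)$, where $A=1$, is of weak type $(1,1)$ with constant
$\lc\|T\|_{L^2\to L^2}+\eps^{-1}+N$. Together with the $L^2$ bounds of
\cite{CJ}, this recovers Lai's theorem \cite{Lai} when
$\Phi(t)=t_1\cdots t_N$. With $N=1$ it gives the weak type bound for the
nonlinear operators in \cite[\S6.3]{Se14}.

\subsection{{\it The dependence on $\eps$}}
The factor $\eps^{-1}$ enters only through integral estimates for the
differences of $K$, in \S\ref{sec:dec} and in Lemma \ref{kernel}. We have
not determined whether it is optimal in Theorem \ref{main}.

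\begin{thebibliography}{99}

\bibitem{BKS} A. Bhojak, S. Kundu and S. Shrivastava,
{\it On pointwise convergence of singular integrals of Christ--Journ\'e
type}, arXiv:2610.04673.

\bibitem{Ch} M. Christ, {\it Weak type $(1,1)$ bounds for rough operators},
Ann. of Math. 128 (1988), 19--42.

\bibitem{CJ} M. Christ and J.-L. Journ\'e, {\it Polynomial growth estimates
for multilinear singular integral operators}, Acta Math. 159 (1987),
51--80.

\bibitem{F} C. Fefferman, {\it Inequalities for strongly singular
convolution operators}, Acta Math. 124 (1970), 9--36.

\bibitem{GH} L. Grafakos and P. Honz\'ik, {\it A weak-type estimate for
commutators}, Int. Math. Res. Not. 2012, no.~20, 4785--4796.

\bibitem{Lai} X. Lai, {\it Weak type $(1,1)$ estimates for higher order
Christ--Journ\'e commutators}, arXiv:2612.01922.

\bibitem{Se96} A. Seeger, {\it Singular integral operators with rough
convolution kernels}, J. Amer. Math. Soc. 9 (1996), 95--105.

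\bibitem{Se14} A. Seeger, {\it A weak type bound for a singular integral},
Rev. Mat. Iberoam. 30 (2014), 961--978; arXiv:1209.5577.

\bibitem{SSS} A. Seeger, C. K. Smart and B. Street, {\it Multilinear
singular integral forms of Christ--Journ\'e type}, Mem. Amer. Math. Soc.
257 (2019), no.~1231.

\bibitem{St70} E. M. Stein, {\it Singular integrals and differentiability
properties of functions}, Princeton Univ. Press, 1970.

\bibitem{St93} E. M. Stein, {\it Harmonic analysis: real-variable methods,
orthogonality, and oscillatory integrals}, Princeton Univ. Press, 1993.

\end{thebibliography}

\end{document}
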